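# Higher inductive-inductive types from pushouts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Doorn constructed the propositional truncation from non-recursive higher inductive types, and proposed reducing a broad class of higher inductive types in the same way. We do this for the Kaposi–Kovács schema of higher inductive-inductive types, with no truncation assumption. In homotopy type theory, every finitary such type can be constructed from pushouts. If sets cover, choice holds and Whitehead's principle holds, so can every infinitary one. We also show that all of them exist in every Grothendieck ∞-topos, inside the universe of their parameters.

## 1. Introduction

Van Doorn [vD] presented his construction as a first step towards reducing recursive higher inductive types (HITs) to non-recursive ones. The best reductions I know of are the following.

- Pushouts suffice for propositional truncation [vD, Kr], for $n$-truncations [Ri], and for localization at maps between compact types [vD2, SDR].
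- They suffice for schemas of finitary HITs that are set-truncated [WG] or 1-truncated [VW].
- With uniqueness of identity proofs, finitary inductive-inductive types reduce to inductive families [KKL]. In the same setting, a class of infinitary quotient inductive types reduces to W-types and quotients under a weak choice axiom [FPS].

Kaposi and Kovács [KK] gave a general schema of *higher inductive-inductive types* (HIITs). It allows sorts indexed by other sorts, recursive constructors of every dimension, paths as arguments, and path induction inside the types of constructors. They left existence open.

Lumsdaine and Shulman [LS] built many HITs in model categories. They left open HIITs, path operations in constructors, and closure of universes under HITs. Uemura [Ue] gave a categorical definition of finitary HITs as initial algebras of limit theories.

Let $\mathsf T$ be Martin-Löf type theory with natural numbers and univalent universes closed under pushouts. Section 2 defines the remaining terms.

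**Theorem A.** *Every signature with compact arities, in particular every finitary signature, has a HIIT in $\mathsf T$.*

**Theorem B.** *Every signature has a HIIT in $\mathsf T$ extended by the following axioms, in all universes.*

- *(SC) Every type merely admits a surjection from a set.*
- *(AC) Every surjection from a type onto a set merely has a section.*
- *(WH) Every ∞-connected map is an equivalence.*

These axioms hold in the simplicial model; see [Ch] for the first two. Some hypothesis is to be expected, since [LS] use a set model without choice to exhibit an infinitary HIT that cannot be built from pushouts and natural numbers. I do not claim that these three are optimal. To my knowledge Theorem B is new even for the localization of a type at an arbitrary map. The usual construction of that uses a transfinite chain of types, which is not known to be definable in $\mathsf T$.

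Both theorems come from a reduction to one kind of universal problem, defined in Section 3.

**Theorem C.** *If every localization problem is solvable, then every signature has a HIIT.*

**Corollary D.** *Every signature has a HIIT in Shulman's model [Sh2] of any Grothendieck ∞-topos.*

In every case the sorts lie in the universe of the parameters, and elimination is into all universes. Computation rules hold as identifications, as in [KK]. The theorems are metatheorems, giving a construction for each signature.

**Method.** Constructors may contain arbitrary path algebra, so a direct induction on syntax needs more coherence at each step. We never analyse terms. We interpret the signature in a sequence of models, each a logical relation over the previous one, and show that every term becomes a representable operation on passing down one model. This combines Reynolds's parametricity with the familiar replacement of functions by their graphs. For Theorem B we replace the transfinite chain by ω iterations of a version of van Doorn's one-step truncation.

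## 2. Setting

$\mathsf T$ has $0,1,+,\mathbb N,\Sigma,\Pi$ and identity types, with η for $1,\Sigma,\Pi$. It has cumulative univalent universes $U=U_0,U_1,\dots$, each closed under pushouts. *Small* means in $U$. Sequential colimits and truncations are definable. We use three known results.

**(F1)** Sequential colimits commute with Σ-types and identity types, hence with pullbacks [SDR].

**(F2)** The colimit of a sequence of weakly constant maps is a proposition ([Kr], generalizing [vD]).

**(F3)** Wärn's zigzag construction [Wä, §3]. Let $H$ be the pushout of $H_1\leftarrow H_0\to H_2$, and put $E=H_1+H_2$. Start with the span $H_1\leftarrow 0\to H_2$ over the given one. Alternately apply the step
$$(K_1\leftarrow K_0\to K_2)\ \mapsto\ \big(K_1\leftarrow K_1\times_{H_1}H_0\to K_2\sqcup_{K_0}(K_1\times_{H_1}H_0)\big)$$
and its mirror image. Then the sequential colimit of the types $K_1+K_2$ is $E\times_H E$, naturally in the span.

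A type $K$ is *compact* if $\prod_{x:K}$ commutes with sequential colimits. Finite types are compact, and so are spheres by (F1).

### Signatures

A *signature* $\Delta$ over a context $\Gamma$ of $\mathsf T$ is a context in the following type theory [KK]. We call $\Gamma$ and its types *external*. They cannot mention the variables of $\Delta$.

- There is a type $\mathsf{Sort}$, and a type $\mathsf{El}\,a$ for each $a:\mathsf{Sort}$.
- There are function types $(x:\mathsf{El}\,a)\to B$, and $(x:K)\to B$ for external $K:U$.
- For external $K:U$ and $b_x:\mathsf{Sort}$, there is a product $((x:K)\to b_x):\mathsf{Sort}$. We call such a $K$ an *arity*.
- There is $(t=_a u):\mathsf{Sort}$, with $\mathsf{refl}$, an eliminator $J$ into sorts, and a witness $J\beta$ of its computation rule.

All three function types have application. We omit equations between sorts, which [KK] note are shorthand for equivalences under univalence. A signature is *finitary* if it has no arities. Its other external parameters are unrestricted.

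A *telescope* is a dependent list of terms of type $\mathsf{Sort}$. We need two evident facts about the syntax.

**(S1)** A term of type $\mathsf{Sort}$ is a declared sort applied to arguments, an identity sort, or a product over an arity.

**(S2)** After moving external arguments to the front and tupling them, each entry of a signature has one of the types
$$(v:V)\to(\theta:\Theta_v)\to\mathsf{Sort},\qquad (v:V)\to(\theta:\Theta_v)\to\mathsf{El}\,c_v(\theta),$$
where $V:U$ and $\Theta_v$ is a telescope. These declare a *sort* and a *constructor* respectively.

Kaposi and Kovács define a type $\Delta^A$ of algebras, a type $\Delta^D(\gamma)$ of motives and methods over an algebra $\gamma$, and a type $\Delta^S(\gamma,D)$ of eliminators with their computation rules.

**Definition.** A *HIIT* for $\Delta$ is an algebra $\gamma:\Delta^A$ with sorts in $U$ such that $\Delta^S(\gamma,D)$ is contractible for every $i$ and every $D:\Delta^D(\gamma)$ with motives in $U_i$.

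This is their induction principle together with uniqueness. We fix $i$, and remove the dependence on it in Proposition 4.5.

## 3. Localization problems

We define *shapes*, their *structures*, and maps of structures by recursion on an external numeral, the *height*.

In height 0 there is one shape, one structure and one map. A shape of height $n+1$ is a shape of height $n$ together with a new *level*. A level consists of a type $V:U$ of *indices* and a small structure $\partial v$ of the old shape for each $v:V$. A structure is a pair $(X,F)$, where $X$ is a structure of the old shape and $F(v,m)$ is a type for each $v:V$ and $m:\mathrm{Hom}(\partial v,X)$. Put
$$\mathrm{Hom}((X,F),(X',F'))=\sum_{f:\mathrm{Hom}(X,X')}\ \prod_{v,m}\big(F(v,m)\to F'(v,f\circ m)\big).$$
Composition is judgmentally associative and unital, by induction on the height.

The *component* of $(X,F)$ at $v$ is $T_v=\sum_m F(v,m)$. We write $Z\langle v\rangle$ for the component of a structure $Z$ at an index of any level. Giving $F$ is equivalent to giving types $T_v$ with maps $T_v\to\mathrm{Hom}(\partial v,X)$. In these terms,
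$$\mathrm{Hom}((X,F),(X',F'))\simeq \mathrm{Hom}(X,X')\times_{\prod_v(T_v\to \mathrm{Hom}(\partial v,X'))}\prod_v(T_v\to T'_v).\tag{1}$$
We regard a structure $A$ of the old shape as one of the new shape with empty top level. Then $\mathrm{Hom}(A,(X,F))\simeq\mathrm{Hom}(A,X)$.

**Lemma 3.1.**

1. *Structures have pushouts, sequential colimits, and coproducts indexed by types. These are computed on components, and each $\mathrm{Hom}(-,Y)$ turns them into limits.*
2. *For each index $v$ there is a small structure $yv$ with $\mathrm{Hom}(yv,X)\simeq X\langle v\rangle$.*
3. *A map that is an equivalence on components is invertible, and such maps correspond to identifications of structures. If $X'\to X$ is an embedding on components, then any map to $X$ whose components land in $X'$ factors through $X'$.*

*Proof.* Induct on the height.

For (1), form the colimit $X$ of the lower parts and the colimits $T_v$ of the top components. The cocone into $X$ induces maps $T_v\to\mathrm{Hom}(\partial v,X)$. All three corners of formula (1) turn these colimits into limits, and limits commute with pullbacks.

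For (2), let $yv$ be $\partial v$ below the level of $v$ and empty above it. At that level put $yv\langle v'\rangle=(v=v')$, with $\mathsf{refl}$ lying over the identity of $\partial v$.

For (3), formula (1) shows inductively that a componentwise equivalence or embedding induces an equivalence or embedding on each $\mathrm{Hom}(A,-)$. This gives the inverse. It also shows that the square needed to factor a map at the top level commutes. Identifications are obtained level by level from univalence. ∎

Write $\emptyset$ for the empty structure and $K\otimes X$ for the coproduct of copies of $X$ indexed by $K$. All diagrams of structures below are indexed by graphs, nested a fixed finite number of times, so they need only finitely much coherence data.

A *localization problem* $P$ is a shape with a small family of maps $f_s:A_s\to B_s$ between small structures. We use the following terms.

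- $X$ is *local* if every $\mathrm{Hom}(B_s,X)\to\mathrm{Hom}(A_s,X)$ is an equivalence.
- A map is a *$P$-equivalence* if $\mathrm{Hom}(-,Y)$ inverts it for every local $Y$ in $U_i$.
- A *localization* of a small $R$ is a $P$-equivalence $R\to LR$ with $LR$ small and local.
- $P$ is *solvable* if every small structure has a localization. By Lemma 3.1(3), this is a proposition.

By Lemma 3.1(1), $P$-equivalences are closed under coproducts, cobase change and sequential composition. They are also closed under passing from $f:A\to B$ to its *codiagonal* $\nabla f:B\sqcup_AB\to B$, because $\mathrm{Hom}(\nabla f,X)$ is the diagonal of $\mathrm{Hom}(f,X)$.

## 4. From signatures to localization problems

### 4.1 Reedy models

We use Shulman's Reedy model $M(I)$ over $\mathsf T$, for a finite poset $I$ [Sh1]. A type $B$ of $M(I)$ consists of a type $B_e$ of $\mathsf T$ for each $e\in I$, its *$e$-part*. This may depend on the parts of the context at $e'\le e$ and of $B$ at $e'<e$. The *total space* of $B$ at $e$ is the iterated Σ-type of its parts at $e'\le e$. Shulman's construction has these properties.

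**(R1)** $M(I)$ has $1,\Sigma,\Pi$, identity types, function extensionality and univalent universes. Restriction to a downward-closed subset of $I$ preserves these strictly.

**(R2)** Total spaces preserve $1$, $\Sigma$ and identity types up to canonical equivalence. A map is an equivalence exactly when it is one on every total space.

Everything may depend on an external context. For an external type $K$, the *external product* $\prod_{x:K}B_x$ is computed part by part, and total spaces preserve it.

Let $M_0=M(0<1<2)$. It has a universe $\mathbb U_0$ whose three parts are
$$A:U,\qquad A^D:A\to U_i,\qquad s:\textstyle\prod_{x:A}A^D(x).$$
Its decoding $\mathsf{El}$ has parts $x:A$, $\ x^D:A^D(x)$ and $s(x)=x^D$.

Functions are equivalent to functional relations, so $\mathbb U_0$ embeds in the $i$-th universe of $M_0$. It classifies those types of that universe whose 0-part is small and whose total space at 2 maps by an equivalence to the total space at 0. Hence $\mathbb U_0$ is univalent. By (R2) it is closed, up to equivalence, under $1$, $\Sigma$, identity types and small external products.

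Given $M_k=M(I)$, put $M_{k+1}=M(I\sqcup\{o\}\sqcup \bar I)$. Here $\bar I$ is a copy of the poset $I$, and each $\bar e$ lies above both $e$ and $o$. A type of $M_{k+1}$ is thus a triple consisting of

- an external type, its *left end*;
- a type of $M_k$, its *right end*;
- a relation between the ends, valued in types of $M_k$.

Pull back the $i$-th universe of $M_{k+1}$ along the embedding of $\mathbb U_k$ on the right end, and call the result $\mathbb U_{k+1}$. It is univalent, has the same closure properties, and restricts strictly to $\mathbb U_k$.

### 4.2 Interpreting signatures

Interpret $\mathsf{Sort}$ as $\mathbb U_k$. The other rules are interpreted using a *choice of formers*, which consists of:

- for each of the three function types, a type (for the third, an element of $\mathbb U_k$) with an equivalence to the corresponding Π-type or external product, through which application is interpreted;
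- an identity sort with $\mathsf{refl}$, $J$ and $J\beta$.

Quantify over the premises of these rules, using a sufficiently large universe. The choices then form a closed type $\mathsf{Ch}_k$ of $M_k$, and $\mathsf{Ch}_{k+1}$ restricts to $\mathsf{Ch}_k$.

The type $\mathsf{Ch}_k$ is contractible. For the function types this follows from univalence and the closure properties. For the identity sort, applying $J$ to a true identity type shows that $\sum_u\mathsf{El}(t=_au)$ is contractible. By univalence this determines the identity sort and $\mathsf{refl}$ uniquely. The pair $(J,J\beta)$ then ranges over a product of fibres of equivalences.

Kaposi and Kovács translate $\mathsf{Sort}$ and $\mathsf{El}$ by the formulas displayed for $\mathbb U_0$. They translate each remaining rule by a fixed expression in the translations of its premises. Their function types differ from those of $M_0$ only in the 2-part, by contraction of a singleton or by function extensionality. Their clauses therefore form an element of $\mathsf{Ch}_0$.

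By contractibility this element lifts successively to every $\mathsf{Ch}_k$. We obtain interpretations $[\![\Delta]\!]_k$ in $M_k$, compatible with restriction, such that **the three parts of $[\![\Delta]\!]_0$ are $\Delta^A,\Delta^D,\Delta^S$.**

### 4.3 Every term becomes representable

Let $P$ be an external problem. Read the definitions of Section 3 in $M_k$, with families valued in $\mathbb U_k$ and external products over external types. This defines structures $X$ in $M_k$, types $\mathrm{Hom}(A,X)$ for small external $A$, and a type $\mathrm{Loc}_k(P)$ of local structures.

Such an $X$ has an ordinary structure $X_e$ as its total space at each $e$. By induction on the height, the total space of $\mathrm{Hom}(A,X)$ is $\mathrm{Hom}(A,X_e)$, naturally in $A$; the comparison only regroups Σ-types and products. So (R2) gives the following.

**Lemma 4.1.** *A structure $X$ in $M_k$ is local exactly when all $X_e$ are. The operation $\mathrm{Hom}(-,X)$ sends $yv$ to $X\langle v\rangle$, pushouts to pullbacks, and coproducts to external products. If $X$ is local, it inverts $P$-equivalences.* ∎

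The next lemma is the key step.

**Lemma 4.2.** *Let $R,R'$ be small external structures with $R$ local. Let*
$$t:\prod_{X:\mathrm{Loc}_{k+1}(P)}\big(\mathrm{Hom}(R,X)\to\mathrm{Hom}(R',X)\big)$$
*be any term of $M_{k+1}$. There is an external map $r:R'\to R$ such that the restriction of $t$ to $M_k$ is homotopic, in $M_k$, to precomposition with $r$.*

*Proof.* Let $\Xi$ be the context $(X:\mathrm{Loc}_k(P),\ g:\mathrm{Hom}(R,X))$ of $M_k$. Work in the context of $M_{k+1}$ with left end $1$, right end $\Xi$ and trivial relation.

We construct a structure $G$ with ends $R$ and $X$, the graph of $g$. For a small external $A$, write $\sim$ for the relation of $\mathrm{Hom}(A,G)$. We arrange that, for every $m:\mathrm{Hom}(A,R)$:

(a) the type $\sum_{m'}(m\sim m')$ is contractible;

(b) there is an element $w(m):m\sim g\circ m$, and $w$ commutes judgmentally with precomposition.

Induct on the height. At a top index $v$, suppose given $m:\mathrm{Hom}(\partial v,R)$ and $\rho:m\sim m'$. Relate an element $z$ of $R$ over $m$ to an element $x$ of $X$ over $m'$ by the identity type
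$$(g\circ m,\ w(m),\ g(z))=(m',\ \rho,\ x).$$
Its sum over $x$ is equivalent to $(g\circ m,w(m))=(m',\rho)$, which is contractible by (a) for the lower levels. Functional relations are closed under Σ and external products, so (a) holds at the new height. For (b), extend $w$ by reflexivity. This is well typed because $w$ commutes with precomposition on the lower levels, and the extension again commutes with precomposition.

The total space of $\mathrm{Hom}(A,G)$ is $\mathrm{Hom}(A,X_e)$ at $e\in I$ and $\mathrm{Hom}(A,R)$ at $o$. By (a), the total space at $\bar e$ maps by an equivalence to that at $o$. Since $X$ and $R$ are local, $G$ is local. Locality is a proposition, so we may take its proof to extend the given one for $X$.

Apply $t$ to $G$ and the element $(\mathrm{id},g,w(\mathrm{id}))$ of $\mathrm{Hom}(R,G)$. The left end of the result is a map $r:R'\to R$. It does not depend on $\Xi$, because the left end of the context is $1$. The right end is $t(X,g)$, and the remaining part witnesses $r\sim t(X,g)$. We also have $w(r):r\sim g\circ r$. So (a) gives $t(X,g)=g\circ r$. ∎

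### 4.4 Presentations

A type of $M_k$ over $X:\mathrm{Loc}_k(P)$ is *represented by* $R$ if it is equivalent to $\mathrm{Hom}(R,X)$. Here $R$ may depend on further external variables.

A *$k$-presentation of $\Delta$ by $P$* is an equivalence $[\![\Delta]\!]_k\simeq\mathrm{Loc}_k(P)$ with the following property. For each sort $x:(v:V)\to\Theta_v\to\mathsf{Sort}$ of $\Delta$, the type $V$ indexes a level of $P$, and the telescope $(\theta:\Theta_v,\ x\,v\,\theta)$ is represented by $yv$. Presentations and representations restrict from $M_{k+1}$ to $M_k$.

For solvable $P$, call a structure *generated* if it is built from $\emptyset$ and the $yv$ by pushouts, localizations, and coproducts indexed by arities of the signature under consideration.

**Lemma 4.3.** *For each telescope $\Theta$ over $\Delta$ there is a number $c$ with the following property. Every $(k+c)$-presentation of $\Delta$ by a solvable problem restricts to a $k$-presentation in which $\Theta$ is represented by a generated structure.*

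*Proof.* First consider a cospan of types of $M_{k+1}$ represented by generated structures $R_1,R_0,R_2$. By Lemma 4.1 we may replace these by their localizations. By Lemma 4.2, the restriction of the cospan to $M_k$ is induced by a span $R_1\leftarrow R_0\to R_2$. Its pullback is represented by the pushout of that span. Thus we can form a pullback at the cost of passing down one model.

Now induct on the length of the telescope and then on the form of its last entry. The empty telescope is represented by $\emptyset$. For $\Theta.a$, there are three cases by (S1).

- If $a$ is a declared sort $x$ applied to $v$ and further arguments, then $\Theta.a$ is the pullback of $\Theta_v.(x\,v)\to\Theta_v$ along the map $\Theta\to\Theta_v$ given by those arguments.
- If $a$ is $t=_bu$, then $\Theta.a$ is the pullback of the two sections $\Theta\to\Theta.b$ given by $t$ and $u$.
- If $a$ is $(x:K)\to b_x$, then $\Theta.a\simeq\Theta\times_{\prod_{x:K}\Theta}\prod_{x:K}(\Theta.b_x)$. Apply the induction hypothesis in the external context extended by $x:K$. Both products are then represented by $K$-indexed coproducts.

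The number of models lost depends only on the syntax. ∎

**Proposition 4.4.** *For each signature $(\Delta,x:B)$ there is a number $c$ with the following property. A $(k+c)$-presentation of $\Delta$ by a solvable $P$ yields a $k$-presentation of $(\Delta,x:B)$ by a problem $P'$. The problem $P'$ adds to $P$ one level and possibly one family of maps $R_v\to yv$, with each $R_v$ generated for $P$.*

*Proof.* Use (S2), and represent $\Theta_v$ by $R_v$ using Lemma 4.3.

If $x$ is a sort, then $B$ is equivalent to $\prod_v(\mathrm{Hom}(R_v,X)\to\mathbb U_k)$. Add the level with $\partial v=R_v$. The telescope of the new sort is the new component at $v$, which is represented by $yv$.

Suppose $x$ is a constructor. By Lemmas 4.3 and 4.2, the projection $p_v:\Theta_v.c_v\to\Theta_v$ is represented by a map $r_v:R_v\to R'_v$. The type $B$ is equivalent to the product over $v$ of the types of sections of $p_v$.

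For any map $p:E\to H$ between types in $\mathbb U_k$, univalence gives
$$\sum_{F:E\to\mathbb U_k}\mathsf{isEquiv}\big({\textstyle\sum_E}F\to H\big)\ \simeq\ \sum_{T:\mathbb U_k}\ \sum_{s:T\to E}\mathsf{isEquiv}(p\circ s)\ \simeq\ \sum_{s:H\to E}(p\circ s=\mathrm{id}).$$
Add the level with $\partial v=R'_v$ and the maps $R_v\to R'_v\to yv$. The new family and its locality condition are exactly the left-hand side for $p=p_v$. This gives the required equivalence.

In both cases the earlier sorts keep their representations. ∎

### 4.5 The induction principle

**Proposition 4.5.** *If for each $i$ the signature $\Delta$ has a 0-presentation by a solvable problem, then $\Delta$ has a HIIT.*

*Proof.* Let $Z=L\emptyset$, and let $\gamma_i:\Delta^A$ correspond to $Z$. By (R2), the presentation identifies $\Delta^D$ and $\Delta^S$ fibrewise with the 1-part and 2-part of $\mathrm{Loc}_0(P)$. An element of the 1-part over $Z$ has a total space $E$, which is a local structure in $U_i$ with a projection $\pi:E\to Z$.

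We claim that the 2-part over this element is equivalent to the type of sections of $\pi$. An extension to a structure of $M_0$ has total spaces $Z'\to E\to Z$ whose composite is an equivalence, so it determines a section.

To see that this assignment is an equivalence, induct on the height, and let $\sigma$ be the section on the lower levels. At a top index $v$, the 2-part assigns an element of $\prod_zF^D(v,m,m^D,z)$ to each triple $(m,m^D,m^S)$ of parts of $\mathrm{Hom}(\partial v,-)$. For fixed $m$, the pairs $(m^D,m^S)$ form a contractible type, whose centre has $(m,m^D)=\sigma\circ m$. So the datum is precisely an extension of $\sigma$ to a section on the top level. Locality adds no condition, because $Z'\simeq Z$ is local. This proves the claim.

The type of sections is a fibre of $\mathrm{Hom}(Z,E)\to\mathrm{Hom}(Z,Z)$, a map between contractible types. Hence $\Delta^S(\gamma_i,D)$ is contractible for all motives in $U_i$.

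Finally, by cumulativity $\gamma_i$ has this property for motives in $U_0$. Under the presentation for $i=0$, it corresponds to a small local structure $W$. For a small local $Y$, apply the property to the constant 1-part with total space $W\times Y$. It says that $\mathrm{Hom}(W,Y)$ is contractible. So $W=L\emptyset$ and $\gamma_i=\gamma_0$. Thus $\gamma_0$ works for every $i$. ∎

**Proof of Theorem C.** The empty problem presents the empty signature in every $M_k$. By Proposition 4.4 and induction on length, every signature has a $k$-presentation for every $k$. Apply Proposition 4.5. ∎

## 5. Compact arities

Call $P$ *tame* if it is solvable and its small local structures are closed under sequential colimits. Call a small $R$ *$P$-compact* if $\mathrm{Hom}(R,-)$ preserves colimits of sequences of small local structures. A $P$-compact structure stays compact when levels or maps are added to $P$.

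**Lemma 5.1.** *If $P$ is tame and the arities are compact, then generated structures are $P$-compact.*

*Proof.* The structures $\emptyset$ and $yv$ are compact by Lemma 3.1. Pushouts preserve compactness by (F1), and coproducts over a compact type preserve it by definition. Finally, $\mathrm{Hom}(LR,-)$ and $\mathrm{Hom}(R,-)$ agree on a sequence of local structures and, by tameness, on its colimit. ∎

**Lemma 5.2.** *Tameness is preserved by adding a level, and by adding a small family of maps between $P$-compact structures.*

*Proof.* After adding a level, locality depends only on the lower part. So local structures are still closed under sequential colimits. The localization of $(X,F)$ is the pushout of $X\to(X,F)$ along $X\to LX$.

Now let $P'$ add maps $f:A\to B$ between $P$-compact structures. Compactness shows that $P'$-local structures are closed under sequential colimits. For solvability we use the small object argument with codiagonals, as in [Bo].

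Define $X\to TX$ by a single pushout. It attaches a copy of the codomain of $h$ along every map from the domain of $h$ to $X$, where $h$ ranges over the new maps and their codiagonals. Write $L$ for $P$-localization, and put
$$X_0=LR,\qquad X_{n+1}=LTX_n,\qquad X_\infty=\operatorname{colim}_nX_n.$$
Then $R\to X_\infty$ is a $P'$-equivalence, and $X_\infty$ is small and $P$-local.

It remains to show that the fibre of $\mathrm{Hom}(f,X_\infty)$ over each $a:A\to X_\infty$ is contractible. This is a proposition, so by compactness we may assume that $a$ comes from some $a_n:A\to X_n$. For $m\ge n$, let $\Phi_m$ be the fibre of $\mathrm{Hom}(f,X_m)$ over the image of $a_n$. By compactness and (F1), the fibre over $a$ is $\operatorname{colim}_m\Phi_m$.

The type $\Phi_{n+1}$ is inhabited by construction. Two elements of $\Phi_m$ give a map $B\sqcup_AB\to X_m$. Its composite into $X_{m+1}$ has a specified extension along $\nabla f$, and such an extension is an identification of the two images in $\Phi_{m+1}$. So each $\Phi_m\to\Phi_{m+1}$ is weakly constant. By (F2) the colimit is an inhabited proposition. ∎

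**Proof of Theorem A.** Repeat the induction proving Theorem C, keeping the presenting problem tame. The empty problem is tame. By Lemmas 5.1 and 5.2, the passage from $P$ to $P'$ in Proposition 4.4 preserves tameness. ∎

## 6. Arbitrary arities

Assume (SC), (AC) and (WH). The first two give excluded middle, the usual arithmetic of infinite cardinals, and choice for set-indexed families of inhabited types. They also give dependent choice for arbitrary types: cover the type by a set and choose a successor for each element of that set.

We prove that every problem is solvable. As this is a proposition, we may make choices freely.

It suffices to localize $\emptyset$ for every problem. Given $R$, add a level with one index $v$ and $\partial v=R$, and add the map $\emptyset\to yv$. The new local structures are the old ones equipped with a map from $R$, and their maps are the maps under $R$. An initial one is a localization of $R$.

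The plan is to glue together all partial solutions of bounded size. Bounding cardinalities in this way goes back to Bousfield. For 1-categories, [WM] construct initial algebras as a colimit of all small approximations. Such colimits of types are not available to us, so we first prove a substitute for the statement that filtered colimits commute with homotopy groups.

### 6.1 Two consequences of the zigzag construction

Let $\kappa$ be an infinite small cardinal. Every type is *0-bounded*. A type is *$(n+1)$-bounded* if it has at most $\kappa$ connected components and its identity types are $n$-bounded. It is *bounded* if it is $n$-bounded for all $n$.

**Lemma 6.1.** *Bounded types are closed under Σ, pullbacks, sequential colimits and pushouts.*

*Proof.* Induction on $n$ shows that $n$-bounded types are closed under Σ, by choosing representatives of connected components, and under sequential colimits, by (F1). So a pullback of $n$-bounded types over an $(n+1)$-bounded base is $n$-bounded.

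Assume that $n$-bounded types are closed under pushouts, and consider an $(n+1)$-bounded span in the notation of (F3). Since $E\to H$ is surjective, $H$ has at most $\kappa$ connected components. Every stage of the zigzag is $n$-bounded, so $E\times_HE$ is $n$-bounded. Each identity type of $H$ is merely equivalent to a fibre of $E\times_HE\to E\times E$, and is therefore $n$-bounded. ∎

A *system* on a directed graph consists of a type $X_d$ for each vertex and a map $X_d\to X_{d'}$ for each edge. Maps of systems include naturality homotopies. Pullbacks, pushouts and sequential colimits of systems are formed vertexwise.

A map of systems $X\to Y$ is a *cover* if every $y:Y_d$ is carried into the image of $X_{d'}$ along some finite directed path from $d$ to some $d'$. Every map is *0-dense*. A map is *$(n+1)$-dense* if it is a cover and its diagonal is $n$-dense. It is *dense* if it is $n$-dense for all $n$.

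**Lemma 6.2.** *A map of sequences or spans of systems that is $n$-dense at every entry induces an $n$-dense map on colimits.*

*Proof.* Covers include vertexwise surjections and are closed under composition and pullback. If $gf$ is a cover, so is $g$. We deduce three facts.

(i) The $n$-dense maps are closed under pullback, composition and binary sums, and a map is $n$-dense if its pullback along a cover is. This follows by induction on $n$. The diagonal of a pullback is a pullback of the diagonal, and the diagonal of $gf$ is the diagonal of $f$ followed by a pullback of the diagonal of $g$.

(ii) For $X\xrightarrow{f}Y\xrightarrow{g}Z$, if $gf$ is $n$-dense and $g$ is $(n+1)$-dense, then $f$ is $n$-dense. Indeed, $f$ factors as $X\to X\times_ZY\to Y$, a pullback of the diagonal of $g$ followed by a pullback of $gf$.

(iii) A map of cospans induces an $n$-dense map $X\times_ZY\to X'\times_{Z'}Y'$ if it is $n$-dense at $X$ and $Y$ and $(n+1)$-dense at $Z$. Factor the map through $X\times_{Z'}Y$ and use (i).

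Sequential colimits preserve covers and, by (F1), diagonals. This proves the lemma for sequences.

For spans, induct on $n$. Consider an $(n+1)$-dense map of spans, with pushouts $H\to H'$ and with $E\to E'$ as in (F3). The composite $E\to E'\to H'$ is a cover, so $H\to H'$ is a cover.

By (iii) and the induction hypothesis, the map is $n$-dense at each stage of the zigzag. Hence the composite
$$E\times_HE\longrightarrow E\times_{H'}E\longrightarrow E'\times_{H'}E'$$
is $n$-dense. The second map is $(n+1)$-dense by (i), so the first is $n$-dense by (ii). The first map is the pullback of the diagonal $H\to H\times_{H'}H$ along a vertexwise surjection. So that diagonal is $n$-dense by (i). ∎

### 6.2 Bounded structures

Fix a problem $P$. A small structure is *bounded* if all its components are. Choose $\kappa$ so that the index types and all the $yv$, $A_s$ and $B_s$ are bounded. This is possible because their iterated identity types form a small family, whose parameter type is covered by a set.

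By Lemma 6.1, bounded structures are closed under pushouts, sequential colimits, and coproducts indexed by small bounded types.

A *cell* is a map $S^{n-1}\otimes yv\to yv$ with $n\ge0$. The lifting problems for this cell against $X\to Y$ form the codomain of the $n$-th iterated diagonal of $X\langle v\rangle\to Y\langle v\rangle$. The fibres of that diagonal are the types of solutions.

**Lemma 6.3.** *Every bounded $A$ is merely the colimit of a sequence $\emptyset=A^0\to A^1\to\cdots$ in which each step attaches a set of at most $\kappa$ cells. Consequently there is a small family of bounded structures that merely contains every bounded structure.*

*Proof.* Given a bounded $A^m$ and a map $A^m\to A$, the type of all lifting problems of cells against it is bounded. Attach one cell for a representative of each connected component.

By (F1), every lifting problem against $\operatorname{colim}A^m\to A$ merely comes from a finite stage, so it merely has a solution. Each component of this map therefore has surjective iterated diagonals. It is thus ∞-connected, and an equivalence by (WH).

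For the last assertion, define by recursion a small type of codes of length $m$, together with their realizations. A code of length $m+1$ is a code of length $m$ and a function $\kappa\to1+\mathsf{Att}$, where $\mathsf{Att}$ is the small type of attaching maps of cells into its realization. The limit of these types of codes indexes the required family. ∎

**Lemma 6.4.** *Let $Z_\bullet$ be a span or sequence of small structures, let $A$ be bounded, and let $u:A\to\operatorname{colim}Z_\bullet$. There merely is a map of diagrams $C_\bullet\to Z_\bullet$, with every $C_n$ bounded, such that $u$ factors through $\operatorname{colim}C_\bullet$.*

*Proof.* Consider the graph whose vertices $d$ are maps $C_\bullet\to Z_\bullet$ with bounded entries, and whose edges are maps over $Z_\bullet$. It contains the empty diagram. It has colimits of sequences of edges. It also has wide pushouts of sets of at most $\kappa$ edges with a common source. Both are computed entrywise.

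Given a factorization $C_n\to C'\to Z_n$ with $C'$ bounded, we can *modify $d$ at $n$*. This means replacing $C_n$ by $C'$ and pushing out along the subsequent arrows of the diagram. It gives an edge out of $d$.

Any lifting problem of a cell against $C_n\to Z_n$ is solved by the modification that attaches that cell. So the system $d\mapsto C_n\langle v\rangle$ maps densely to the constant system $Z_n\langle v\rangle$. Put $Q_d=\operatorname{colim}C_\bullet$ and $Q=\operatorname{colim}Z_\bullet$. By Lemma 6.2, the system $Q_d\langle v\rangle$ maps densely to $Q\langle v\rangle$. Since edges compose, every lifting problem of a cell against $Q_d\to Q$ is solved after passing along some edge.

Write $A=\operatorname{colim}A^m$ as in Lemma 6.3. Suppose $u|_{A^m}$ has been lifted to $Q_{d_m}$. For each cell of $A^{m+1}$, choose an edge out of $d_m$ that solves its lifting problem. Let $d_{m+1}$ be the wide pushout of these edges. The solutions extend the lift to a map $A^{m+1}\to Q_{d_{m+1}}$ over $Q$.

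By dependent choice we obtain a sequence $(d_m)$ with compatible lifts. Its colimit $d$ carries a lift $A\to Q_d$ of $u$. ∎

Call $X$ *acyclic* if $\emptyset\to X$ is a $P$-equivalence. Acyclic structures are closed under all the colimits of Lemma 3.1. A *piece* is a bounded acyclic structure. A small structure is *good* if every map into it from a bounded structure merely factors through a piece.

**Lemma 6.5.** *If every $Z_n$ in Lemma 6.4 is good, the $C_n$ can be taken to be pieces. Good structures are closed under pushouts and sequential colimits. A coproduct of a small set of pieces is good.*

*Proof.* Modify the diagram at each entry in turn, factoring $C_n\to Z_n$ through a piece. For a span, begin at the apex. For a sequence, use dependent choice; each entry changes only finitely often. The colimit of the resulting diagram is a piece, which also proves the second assertion.

A map from a bounded structure to a set-indexed coproduct meets at most $\kappa$ summands. By Lemma 3.1(3) it factors through their coproduct, which is a piece. ∎

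### 6.3 The construction

By Lemma 6.3, excluded middle and (SC), there is a family of pieces $(D_j)_{j:J}$, indexed by a small set, that merely contains every piece. Put $Z_0=\coprod_jD_j$.

Given $Z_n$, choose a small set $T_n$ surjecting onto
$$\sum_{j:J}\mathrm{Hom}(D_j,Z_n)\times\mathrm{Hom}(D_j,Z_n),$$
and put $W_n=\coprod_{t:T_n}D_{j(t)}$. There are two evident maps $W_n\to Z_n$. Let $Z_{n+1}$ be their coequalizer, that is, the pushout of $Z_n\leftarrow W_n+W_n\to W_n$. This is van Doorn's one-step truncation, with maps from pieces in place of points.

Let $Z=\operatorname{colim}Z_n$. All the $Z_n$ and $Z$ are small and acyclic, and they are good by Lemma 6.5. It remains to show that $Z$ is local.

**Step 1. For every piece $C$, the type $N(C)=\operatorname{colim}_n\mathrm{Hom}(C,Z_n)$ is contractible.**

It is inhabited by the definition of $Z_0$, and connected by the definition of $Z_{n+1}$. Each $S^l\otimes C$ is also a piece, and $N(S^l\otimes C)\simeq(S^l\to N(C))$ by (F1). So every map from a sphere to $N(C)$ is merely constant. Apply (WH).

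**Step 2. For every piece $C$, the type $\mathrm{Hom}(C,Z)$ is connected.**

Since $C$ need not be compact, this does not follow directly from Step 1. Let $u:C\to Z$. By Lemma 6.5, $u$ factors through the map
$$g:C_\infty=\operatorname{colim}C_n\longrightarrow Z$$
induced by a map of sequences $C_\bullet\to Z_\bullet$ whose entries are pieces. As $C_\infty$ is a piece, there is also a map $C_\infty\to Z_0$. Let $g'$ be its composite into $Z$.

Both $g$ and $g'$ lie in the image of
$$\lim_nN(C_n)\longrightarrow\lim_n\mathrm{Hom}(C_n,Z)\simeq\mathrm{Hom}(C_\infty,Z).$$
For $g$, use the maps $C_n\to Z_n$ and their naturality homotopies. For $g'$, use the cocone $C_n\to Z_0$. The domain is contractible by Step 1, so $g=g'$.

Thus every $u$ merely factors through $Z_0$. Any two maps $C\to Z_0$ merely become equal in $Z_1$, and there merely is such a map. This proves the claim.

**Step 3. $Z$ is local.**

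Let $f:A\to B$ be some $f_s$ or one of its iterated codiagonals. It is a $P$-equivalence between bounded structures. Given $a:A\to Z$, factor it as $A\to C\xrightarrow{u}Z$ with $C$ a piece.

The pushout $C\sqcup_AB$ is a piece, so it merely has a map to $Z$. By Step 2, the restriction of this map to $C$ merely equals $u$. Hence $a$ merely extends along $f$.

So $\mathrm{Hom}(f_s,Z)$ and all its iterated diagonals are surjective. By (WH) it is an equivalence.

**Proof of Theorem B.** The structure $Z$ is small, acyclic and local, so it is a localization of $\emptyset$. Every problem is therefore solvable, and Theorem C applies. ∎

## 7. Grothendieck ∞-toposes

Shulman [Sh2] models type theory in any Grothendieck ∞-topos $\mathcal X$. The universes classify the relatively $\lambda$-compact maps, for sufficiently large inaccessible cardinals $\lambda$. They are closed under pushouts up to equivalence. This is enough for Theorem C, whose proof uses only the universal property of pushouts.

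**Proof of Corollary D.** Let $P$ be a problem and $R$ a small structure over an object $\Gamma$ of $\mathcal X$.

For $q:\Gamma'\to\Gamma$, consider the ∞-category of structures over $\Gamma'$. By formula (1) and induction, it is an iterated comma category of slices of $\mathcal X$, and the functors $\mathrm{Hom}(A,-)$ are accessible and preserve limits. The local structures form the full subcategory on which a transformation between two such functors is invertible.

Presentable ∞-categories and accessible right adjoints are closed under limits [Lu, 5.5.3.18]. So both categories are presentable, and the inclusion of the local structures has a left adjoint. Let $Z_{\Gamma'}$ be the reflection of $q^*R$.

The functor $q^*$ has a right adjoint $q_*$, given by dependent products, with
$$\mathrm{Hom}(A,q_*Y)\simeq q_*\mathrm{Hom}(q^*A,Y).$$
Thus both $q^*$ and $q_*$ preserve local structures, and $q^*Z_\Gamma\simeq Z_{\Gamma'}$. So $Z_\Gamma$ has its universal property in every slice, which is the internal universal property.

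Smallness may be checked after pulling back to objects $\Gamma'$ in a fixed set of generators of $\mathcal X$. Over such a $\Gamma'$, locality is orthogonality to fewer than $\lambda$ maps, one for each map from a generator into the parameter type of the family $(f_s)$. These maps and $R$ involve only $\mu$-compact objects, for some regular $\mu<\lambda$. The small object argument therefore converges in $\mu$ steps. Since $\lambda$ is inaccessible, each step attaches fewer than $\lambda$ cells and the result is $\lambda$-compact.

Hence every problem is solvable in the model, and Theorem C applies. ∎
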